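\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bw}{bw}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Phase transition for homogeneous spaces]
{Observable diameter and phase transition property
of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
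  We prove that the Ozawa--Shioya criterion for the phase transition
  property holds for every sequence of nontrivial connected homogeneous
  metric measure spaces. The reason is a two-sided estimate of the
  observable diameter with universal constants, whose dependence on the
  mass parameter is optimal on both sides. No bound on curvature or
  dimension is assumed. For disconnected homogeneous spaces we show
  that concentration to a finite space is the only obstruction.
  We also obtain an exact limit formula for the observable variance,
  and determine the bandwidth of any finite connected vertex-transitive
  graph up to a universal factor.
\end{abstract}


\maketitle

\section{Introduction}

Gromov's theory of mm-spaces (metric measure spaces)
\cite[Chapter $3\frac12$]{Gr}, \cite{Sy} describes sequences of
manifolds of unbounded dimension by their limits in a compact space,
whose points are called pyramids. Two extreme behaviors occur.
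A \emph{L\'evy family} collapses to a point, while an
\emph{$\infty$-dissipating} sequence breaks into arbitrarily many
pieces far from each other. Following Ozawa and Shioya \cite{OS}, a
sequence $\{X_n\}$ has the \emph{phase transition property}, with
\emph{critical scale order} $\{c_n\}$, if the rescaled spaces $t_nX_n$
form a L\'evy family whenever $t_n/c_n\to0$ and $\infty$-dissipate
whenever $t_n/c_n\to\infty$.

The paper \cite{OS} has two main theorems. The first consists of limit
formulas for the observable diameter and the separation distance. The
second is a criterion: the phase transition property holds exactly when
\begin{equation}\label{eq:OS}
  \ObsDiam(X_n;-\kappa)\sim r_n\qquad\text{for all }\kappa\in(0,1)
\end{equation}
for a single positive sequence $\{r_n\}$. Here $\sim$ means that, for
large $n$, the ratio stays between two positive constants, which may
depend on $\kappa$ in any way. Ozawa and Shioya verified \eqref{eq:OS}
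for spheres, projective spaces, classical groups and Stiefel manifolds,
and voiced the expectation that a high degree of symmetry should lead
to the phase transition property.

We show that transitivity of the isometry group is enough. For
connected homogeneous spaces the hypothesis \eqref{eq:OS} can be removed
from the criterion, and we find the best possible dependence on $\kappa$
in it. An mm-space is called \emph{homogeneous} if its measure-preserving
isometries act transitively. Put
\[
  \sigma(X):=\sup\{\,\sqrt{\Var f}\mid f:X\to\R
  \text{ is $1$-Lipschitz}\,\}.
\]
The number $\sigma(X)^2$ is known as the spread constant \cite{ABS} or
the observable variance \cite{NS}.

\begin{thm}[Two-sided estimate]\label{thm:main}
  There is a universal constant $c>0$ such that
  \begin{equation}\label{eq:main}
    c\,(1-\kappa)\,\sigma(X)\le\ObsDiam(X;-\kappa)
    \le 35\,\log(1/\kappa)\,\sigma(X)
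  \end{equation}
  for any connected homogeneous mm-space $X$ and any $\kappa\in(0,1)$.
  Moreover, some $1$-Lipschitz function on $X$ is uniformly distributed
  on the interval $[\,0,c\,\sigma(X)\,]$.
\end{thm}

For every $\kappa$, each of the two bounds is attained up to a universal
factor by a flat torus (Example \ref{ex:sharp}). The upper bound does
not need connectedness, and the lower bound has a version for all
homogeneous spaces (Theorem \ref{thm:lower}). From these we get a
complete answer in the homogeneous case.

\begin{thm}[Phase transition for homogeneous spaces]\label{thm:phase}
  Let $X_n$, $n=1,2,\dots$, be homogeneous mm-spaces, each with at least
  two points. The following conditions are equivalent.
  \begin{enumerate}
  \item The phase transition property holds for $\{X_n\}$.
  \item No subsequence of $\{\sigma(X_n)^{-1}X_n\}$ concentrates to a
    finite mm-space.
  \end{enumerate}
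  When they hold, $\{1/\sigma(X_n)\}$ is of critical scale order.
  They always hold if the $X_n$ are connected, and also if the $X_n$ are
  finite connected vertex-transitive graphs with $\#X_n\to\infty$.
\end{thm}

Graphs carry the path metric and the normalized counting measure, and
manifolds the Riemannian distance and the normalized volume. We write
$\lambda_1$ for the first nonzero eigenvalue of the Laplacian.

\begin{cor}\label{cor:mfd}
  Any sequence $\{M_n\}$ of compact connected homogeneous Riemannian
  manifolds of positive dimension has the phase transition property.
  If the $M_n$ have nonnegative Ricci curvature, in particular if they
  are symmetric or normal homogeneous spaces, then
  $\{\sqrt{\lambda_1(M_n)}\}$ is of critical scale order.
\end{cor}

The second assertion fails without the curvature assumption
(Example \ref{ex:gap}).

To our knowledge, the phase transition property and the lower estimates
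behind it were previously obtained one family at a time. Besides
\cite[Corollary 1.3]{OS}, there are results on $l_p$-products
\cite{OS2}, on (projective) Stiefel manifolds and Grassmannians of fixed
rank \cite{ST}, and on radial measures on hyperbolic spaces \cite{Y3}.
For Gaussian limits of classical groups see \cite{CSUY}. The upper bound
in \eqref{eq:main} is an analogue of a theorem of E.~Milman \cite{Mi},
by which weak concentration implies exponential concentration, and even
a spectral gap, under nonnegative Ricci curvature. Here symmetry takes
the place of curvature.

The limit formulas also take a stronger form on homogeneous spaces.
For a pyramid $\cP$ put $\sigma(\cP):=\sup_{X\in\cP}\sigma(X)$.

\begin{thm}[Limit formula]\label{thm:lim}
  If the pyramids associated with homogeneous mm-spaces $X_n$ converge
  weakly to a pyramid $\cP$, then
  \[
    \sigma(\cP)=\lim_{n\to\infty}\sigma(X_n)\quad\text{in }[\,0,+\infty\,].
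  \]
  If the $X_n$ are connected, then \eqref{eq:main} holds for $\cP$.
  Consequently, any sequence of such limits of connected spaces with
  $0<\sigma<+\infty$ has the phase transition property.
\end{thm}

The proof of the limit formula for the observable diameter in \cite{OS}
was completed by Yokota \cite{Y1}, and the formula has since been carried
over to other settings \cite{KN,Y2}. It involves an iterated limit with
a perturbed mass parameter, which is absent from Theorem \ref{thm:lim}.
On general spaces $\sigma$ is only lower semicontinuous \cite{EKM}:
two points at distance $n$, one of mass $n^{-2}$, form a L\'evy family
with $\sigma\to1$. We claim nothing new for arbitrary pyramids.

Our estimate has a combinatorial consequence. The \emph{bandwidth}
$\bw(X)$ of a finite graph is the least $b$ for which the vertices can
be numbered $1,\dots,\#X$ so that the numbers of adjacent vertices
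differ by at most $b$.

\begin{cor}\label{cor:bw}
  There is a universal constant $C_0$ such that any finite connected
  vertex-transitive graph $X$ with at least two vertices satisfies
  \[
    \frac{\#X}{4\,\sigma(X)}\le\bw(X)\le C_0\,\frac{\#X}{\sigma(X)}.
  \]
\end{cor}

The main work is the lower bound in \eqref{eq:main}. Averaging the
translates of one Lipschitz function gives an invariant pseudo-metric.
As long as the measure of its balls decays like a power $t^p$, $p>1$, of
the radius, random perturbations spread the distribution of a function
at a summable cost in the Lipschitz constant. At the first scale where
this decay fails, the space looks like a circle, and a character of a
group of isometries takes care of all the smaller scales.

We collect definitions and quoted results in \S\ref{sec:prelim} and
prove the upper bound in \S\ref{sec:upper}. The perturbations are
constructed in \S\ref{sec:smooth} and the character in \S\ref{sec:char}.
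They are combined in \S\ref{sec:lower} to prove Theorem \ref{thm:main}
and Corollary \ref{cor:bw}. The remaining statements are proved in
\S\ref{sec:phase}.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{OS,Sy}. We put $\T:=\R/\Z$ and write
$\|\theta\|$ for the distance from $\theta$ to $\Z$.

\subsection{Observable diameter and separation distance}

An \emph{mm-space} $X$ is a complete separable metric space $(X,d)$
with a Borel probability measure $\mu=\mu_X$ of full support. The space
$tX$ is obtained by multiplying $d$ by $t$. The open $r$-neighborhood of
$A\subset X$ is denoted by $U_r(A)$.

\begin{defn}[Observable diameter, separation distance]
  For a probability measure $\nu$ on $\R$, let $\diam(\nu;\alpha)$ be
  the infimum of the diameters of Borel sets of measure at least
  $\alpha$. Then $\ObsDiam(X;-\kappa)$ is the supremum of
  $\diam(f_*\mu;1-\kappa)$ over the $1$-Lipschitz functions $f$ on $X$.
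  The number $\Sep(X;\kappa_0,\dots,\kappa_N)$ is the supremum of
  $\min_{i\ne j}d(A_i,A_j)$ over Borel sets $A_0,\dots,A_N$ with
  $\mu(A_i)\ge\kappa_i$.
\end{defn}

A sequence $\{X_n\}$ is an \emph{$N$-L\'evy family} if
$\Sep(X_n;\kappa_0,\dots,\kappa_N)\to0$ for all positive $\kappa_i$ with
sum less than $1$. A L\'evy family is the case $N=1$. The sequence
\emph{$\infty$-dissipates} if these quantities tend to $+\infty$ for all
$N$ and all such $\kappa_i$.

Recall that $\Var f=\frac12\iint|f(x)-f(y)|^2\,d\mu\,d\mu$. Taking
$f=d(\cdot,A)$, we obtain
\begin{equation}\label{eq:sepvar}
  d(A,B)\sqrt{\mu(A)\mu(B)}\le\sigma(X).
\end{equation}
The same function shows that
$\Sep(X;\kappa',\kappa')\le\ObsDiam(X;-\kappa)$ for $\kappa<\kappa'$.

\begin{defn}[$Q(F;t)$]
  For a real Borel function $F$ on a probability space and $t\ge0$, let
  $Q(F;t)$ be the supremum of the measure of $\{F\in I\}$ over the
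  closed intervals $I$ of length $t$.
\end{defn}

We shall use the following two evident facts, where $\delta>0$:
\begin{gather}
  Q(F;t)\le(1+t/\delta)\,Q(F;\delta),\label{eq:Q1}\\
  Q(F;t)<\alpha\ \Longrightarrow\ \diam(F_*\mu;\alpha)\ge t.\label{eq:Q2}
\end{gather}

\subsection{Pyramid}

We write $Y\prec X$ if a $1$-Lipschitz map $X\to Y$ sends $\mu_X$ to
$\mu_Y$. A \emph{pyramid} is a nonempty family of isomorphism classes
of mm-spaces which is downward closed and directed for $\prec$, and
closed for Gromov's box distance. Pyramids form a compact metrizable
space under \emph{weak convergence}. The pyramid associated with $X$ is
$\cP_X:=\{Y\mid Y\prec X\}$, and $X_n$ \emph{concentrates} to $X$ if and
only if $\cP_{X_n}\to\cP_X$ weakly. See \cite{Sy} for these facts.
The observable diameter of a pyramid is the supremum of those of its
members (cf.~\cite{Y1}). Let $\cM(\cP;1,R)$ be the set of the measures
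$f_*\mu_X$ with $X\in\cP$ and $f:X\to[-R,R]$ $1$-Lipschitz.

\begin{thm}[Ozawa--Shioya]\label{thm:OS}
  Let $X_n$, $n=1,2,\dots$, be mm-spaces. In {\rm(1)--(3)} assume that
  $\cP_{X_n}\to\cP$ weakly.
  \begin{enumerate}
  \item For each $R>0$, $\cM(\cP_{X_n};1,R)$ converges to $\cM(\cP;1,R)$
    in the Hausdorff distance of the Prokhorov metric.
  \item We have
    \[
      \ObsDiam(\cP;-\kappa)=\lim_{\varepsilon\to0+}\limsup_{n\to\infty}
      \ObsDiam(X_n;-(\kappa+\varepsilon)).
    \]
  \item If $\{X_n\}$ is an $N$-L\'evy family, then $\cP=\cP_W$ for a
    space $W$ with at most $N$ points, in which distances may be
    infinite.
  \item A sequence of mm-spaces or pyramids $\cP_n$ has the phase
    transition property with critical scale order $\{c_n\}$ if and only
    if, for each $\kappa\in(0,1)$, the lower and upper limits of
    $c_n\ObsDiam(\cP_n;-\kappa)$ are positive and finite.
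  \end{enumerate}
\end{thm}

These are Lemma 3.6, Theorem 1.1 (see also \cite{Y1}), Theorem 5.6, and
Theorem 1.2 with its proof, in \cite{OS}. They are used only in
\S\ref{sec:phase}.

\subsection{Homogeneous mm-space}

In a homogeneous mm-space $X$, all balls of a given radius have the same
positive measure. So $X$ is totally bounded, hence compact. Throughout,
$G$ is the compact group of measure-preserving isometries of $X$, with
the uniform topology, and $dg$ is its Haar probability measure. For a
continuous function $f$, the integral $\int_Gf(gx)\,dg$ does not depend
on $x$ and therefore equals $\int_Xf\,d\mu$. Thus $g\mapsto gx$ sends
$dg$ to $\mu$.

\begin{defn}[$\eta$-Connectedness]
  Let $\eta>0$. Two points lie in the same \emph{$\eta$-component} if
  they are joined by a finite chain of points with consecutive distances
  at most $\eta$. A space with only one $\eta$-component is
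  \emph{$\eta$-connected}.
\end{defn}

A connected space is $\eta$-connected for all $\eta>0$, and a connected
graph is $\eta$-connected for $\eta=1$.

\section{Upper Estimate of Observable Diameter}\label{sec:upper}

In this section $X$ is a homogeneous mm-space, and
$s(X):=\Sep(X;\frac16,\frac16)$. The next lemma uses the classical
device of covering by random translates.

\begin{lem}\label{lem:double}
  If $r>s(X)$, then $\mu(U_r(A))\ge2\mu(A)$ for any Borel set $A$ with
  $\mu(A)\le2/5$.
\end{lem}

\begin{proof}
  Put $\alpha:=\mu(A)$ and suppose that $\mu(U_r(A))<2\alpha$. Take an
  integer $k$ with $1/5<k\alpha\le2/5$. For independent Haar distributed
  $g_1,\dots,g_k$, the set $B:=\bigcup_ig_iA$ has expected measure
  $1-(1-\alpha)^k\ge1-e^{-1/5}>1/6$. Fix the $g_i$ so that
  $\mu(B)\ge1/6$. Since $\mu(U_r(B))\le2k\alpha\le4/5$, the sets $B$ and
  $X\setminus U_r(B)$ give $s(X)\ge r$, a contradiction.
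\end{proof}

\begin{prop}\label{prop:upper}
  The following hold.
  \begin{enumerate}
  \item If $f$ is $1$-Lipschitz with median $0$ and $r>s(X)$, then
    $\mu(|f|\ge jr)\le2^{-j}$ for $j=0,1,2,\dots$.
  \item $\sigma(X)/3\le s(X)\le6\,\sigma(X)$.
  \item $\ObsDiam(X;-\kappa)\le35\log(1/\kappa)\,\sigma(X)$ for
    $0<\kappa<1$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Let $A_j:=\{f\ge jr\}$. As $A_1$ is at distance at least $r$ from
  $\{f\le0\}$, we have $\mu(A_1)<1/6$. Since $U_r(A_{j+1})\subset A_j$,
  Lemma \ref{lem:double} gives $\mu(A_j)\le2^{-j}/3$ for $j\ge1$. The
  same applies to $-f$.

  (2) By (1), $\int f^2\,d\mu\le r^2\sum_{j\ge0}(2j+1)2^{-j}=6r^2$, which
  gives the first inequality. The second follows from \eqref{eq:sepvar}.

  (3) Let $f$ be $1$-Lipschitz. For $\kappa\le1/2$, (1) and (2) give
  \[
    \diam(f_*\mu;1-\kappa)\le2\lceil\log_2(1/\kappa)\rceil\,s(X)
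    \le24\log_2(1/\kappa)\,\sigma(X),
  \]
  and $24/\log2<35$. Now let $\alpha:=1-\kappa\le1/2$. By Chebyshev's
  inequality some closed interval of length $4\sigma(X)$ has
  $f_*\mu$-measure at least $3/4$. Cut it into
  $\lfloor3/(4\alpha)\rfloor\ge3/(8\alpha)$ equal parts. One part has
  measure at least $\alpha$, and its length is at most
  $11\alpha\,\sigma(X)\le11\log(1/\kappa)\,\sigma(X)$.
\end{proof}

\section{Smoothing by Random Partitions}\label{sec:smooth}

No homogeneity is used in this section. Let $(Z,\nu)$ and
$(\Omega,d\omega)$ be compact metric spaces with Borel probability
measures, and let $(\omega,x)\mapsto f_\omega(x)\in[0,1]$ be continuous
on $\Omega\times Z$. Define two pseudo-metrics on $Z$ by
\[
  d_*(x,y):=\sup_\omega|f_\omega(x)-f_\omega(y)|,\qquad
  D(x,y):=\int_\Omega|f_\omega(x)-f_\omega(y)|\,d\omega.
\]

\begin{prop}\label{prop:smooth}
  Let $p>1$ and $K,\delta>0$. Assume that
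  \begin{equation}\label{eq:frost}
    \nu\{\,y\mid D(x,y)\le t\,\}\le Kt^p
    \qquad\text{for all $x\in Z$ and $t\ge\delta$}.
  \end{equation}
  Then there is a function $F$ on $Z$, $1$-Lipschitz for $d_*$, such
  that $Q(F;\delta)\le C\delta$, where $C$ depends only on $p$ and $K$.
\end{prop}

The proof halves the scale repeatedly. In each step we multiply the
distance to the boundary of a cell in a random partition by a random
coefficient, as in Rao's embedding method \cite{Rao}. Put
\[
  \gamma:=\frac{p-1}{3p+4}\in(0,1/3),\qquad n:=\lceil3/\gamma\rceil,
\]
so that $p(1-3\gamma)=1+4\gamma$.

\begin{lem}\label{lem:step}
  There is $a_0=a_0(p,K)\in(0,1/2]$ with the following property. Assume
  \eqref{eq:frost}, and let $\delta\le a\le a_0$ and $M\ge1$. If a Borel
  function $F:Z\to[0,1]$ satisfies $Q(F;a)\le Ma$, then there is a
  function $h:Z\to[0,a]$, $2na^\gamma$-Lipschitz for $d_*$, such that
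  \[
    Q(F+h;a/2)\le M(1+6a^\gamma)\,a/2.
  \]
\end{lem}

\begin{proof}
  Below, `for small $a$' refers to a bound depending only on $p$ and
  $K$. Put
  \[
    w:=a^{1-\gamma},\quad m:=\lceil a^{2\gamma-1}\rceil,\quad
    t:=a^{1-3\gamma}\ge\delta,\quad v:=a^{1+3\gamma}.
  \]

  We first construct partitions. Choose $\omega_1,\dots,\omega_m$ with
  law $d\omega$ and $b_1,\dots,b_m$ uniformly in $[0,1]$, all
  independently. The sets $\{f_{\omega_i}\le b_i\}$ generate a finite
  partition of $Z$. Let $P(x)$ be the cell containing $x$, and put
  \[
    \psi(x):=\min\Bigl\{1,\ w^{-1}\min_i|f_{\omega_i}(x)-b_i|\Bigr\}.
  \]
  Call $x$ \emph{good} if $\psi(x)=1$ and $\nu(P(x))\le v$. The
  probability that $\psi(x)<1$ is at most $2mw\le4a^\gamma$. Two points
  $x,y$ share a cell with probability $(1-D(x,y))^m$. Hence, for small
  $a$,
  \[
    \E\,\nu(P(x))\le Kt^p+e^{-mt}
    \le Ka^{1+4\gamma}+\exp(-a^{-\gamma})\le(K+1)a^{1+4\gamma}.
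  \]
  By Markov's inequality, $x$ fails to be good with probability at most
  $(K+5)a^\gamma$. Take $n$ independent copies $(P_j,\psi_j)$, and let
  $B$ be the set of points that are good for none of them. For small $a$
  we have $\E\,\nu(B)\le(K+5)^na^3\le a^2$. Fix the copies so that
  $\nu(B)\le a^2$.

  We next define $h$. For each $j$ and each cell $P$ of the $j$-th
  partition with $\nu(P)\le v$, choose $\xi_{j,P}$ uniformly in $[0,1]$,
  independently. Put $\xi_{j,P}:=0$ for the other cells, and
  \[
    h(x):=2a\,\Bigl\|\sum_{j=1}^n\xi_{j,P_j(x)}\,\psi_j(x)\Bigr\|\in[0,a].
  \]
  Each summand is $w^{-1}$-Lipschitz for $d_*$. This is clear for two
  points in one cell. If $x$ and $y$ lie in different cells, then some
  $b_i$ lies between $f_{\omega_i}(x)$ and $f_{\omega_i}(y)$, so both
  values of the summand belong to $[0,d_*(x,y)/w]$. Therefore $h$ is
  $2na^\gamma$-Lipschitz. If $x\notin B$, then one of the independent
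  summands is uniform on $[0,1]$, and so $h(x)$ is uniform on $[0,a]$.

  Let $I$ be a closed interval of length $a/2+a^2\le a$, and let
  $W_I:=\nu(F+h\in I)$. By Fubini's theorem,
  \[
    \E\,W_I\le\nu(B)+\frac1a\int_I\nu(u-a\le F\le u)\,du
    \le a^2+M(a/2+a^2).
  \]
  Only the points of $S:=\{F\in I-[0,a]\}$ can contribute to $W_I$, and
  $\nu(S)\le2Ma$. Changing one of the random coefficients $\xi_{j,P}$
  changes $W_I$ by at most $\nu(P\cap S)\le v$. The sum $\Sigma$ of the
  squares of the numbers $\nu(P\cap S)$, over all random coefficients,
  is at most $nv\,\nu(S)\le2nMa^{2+3\gamma}$. McDiarmid's inequality
  \cite{Mc} bounds the probability of $W_I>\E\,W_I+u$ by
  $\exp(-2u^2/\Sigma)$. We take $u=Ma^{1+\gamma}$ and find that
  \begin{equation}\label{eq:W}
    W_I\le M(a/2+2a^2+a^{1+\gamma})\le M(1+6a^\gamma)\,a/2
  \end{equation}
  outside an event of probability at most $\exp(-a^{-\gamma}/n)$.

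  For small $a$ we can thus fix the coefficients so that \eqref{eq:W}
  holds for all the intervals $I$ with left endpoint in
  $a^2\Z\cap[0,2]$, of which there are at most $2a^{-2}+1$. The function
  $F+h$ takes values in $[0,2]$, and any subinterval of $[0,2]$ of length
  at most $a/2$ lies in one of these intervals. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
  Decrease $a_0$ so that $6n\sum_{i\ge0}(2^{-i}a_0)^\gamma\le1$. If
  $\delta>a_0/2$, take $F=0$. Otherwise choose $k\ge1$ with
  $a_0/2<2^k\delta\le a_0$. Start from $F=0$ and
  $M=(2^k\delta)^{-1}\le2/a_0$, and apply Lemma \ref{lem:step} with
  $a=2^k\delta,2^{k-1}\delta,\dots,2\delta$ in turn. The functions stay
  in $[0,2a_0]\subset[0,1]$. The Lipschitz constants add up to at most
  $1$, and the product of the factors $1+6a^\gamma$ is at most $e$. The
  final function satisfies $Q(F;\delta)\le(2e/a_0)\,\delta$.
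\end{proof}

\section{Volume Growth and Character}\label{sec:char}

Let $X$ be an $\eta$-connected homogeneous mm-space, and $D$ a
$G$-invariant pseudo-metric on $X$ with $D\le d$. The number
\[
  V(t):=\mu\{\,y\mid D(x,y)\le t\,\}
\]
does not depend on $x$. Fix $r\ge\eta$ and join distinct points $x,y$ by
an edge when $D(x,y)\le r$. This graph is connected. Its path metric
$\rho$ is $G$-invariant and satisfies $D\le r\rho$. Since $X$ is
compact, the balls $B_k(x):=\{\rho(x,\cdot)\le k\}$ are compact and the
$\rho$-diameter $N$ is finite. In this section we assume that
\begin{equation}\label{eq:slow}
  V(13r)<16\,V(r).
\end{equation}

Slow growth excludes tripods and so forces a transitive graph to
resemble a circle. This idea is taken from Benjamini, Finucane and
Tessera \cite{BFT}. We need a version at a single scale.

\begin{lem}\label{lem:cycle}
  If $N\ge180$, then there are an integer $\ell\ge N$ and points $z_i$,
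  $i\in\Z/\ell\Z$, such that $\rho(z_i,z_j)=\ell\,\|(i-j)/\ell\|$ and
  $X=\bigcup_iB_8(z_i)$.
\end{lem}

\begin{proof}
  Put $\beta_h:=\mu(B_h(x))$. Since $\beta_1=V(r)$ and
  $\beta_{13}\le V(13r)$, we have $\beta_{3h+1}<4\beta_h$ for $h=1$ or
  for $h=4$. With this $h$, put $k:=2h+1\le9$. Then:
  \begin{itemize}
  \item[($*$)] Among any three points at $\rho$-distance $k$ from a point
    $x$, some two are at $\rho$-distance less than $k$.
  \end{itemize}
  Indeed, otherwise the balls of radius $h$ about these three points and
  $x$ would be disjoint subsets of $B_{3h+1}(x)$.

  Take a shortest path $\Gamma=(x_{-10k},\dots,x_{10k})$. We claim that
  $\rho(z,\Gamma)<k$ for all $z\in B_{8k}(x_0)$. If not, a shortest path
  from $x_0$ to $z$ contains a point $z'$ with $\rho(z',\Gamma)=k$. A
  point $x_i$ of $\Gamma$ nearest to $z'$ has $|i|\le9k$, and the points
  $z',x_{i-k},x_{i+k}$ contradict ($*$). So for $z\in B_{8k}(x_0)$ we may
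  choose $\iota(z)$ with $\rho(z,x_{\iota(z)})<k$, taking $\iota(x_i)=i$.
  Put $e(z):=1$ if $\iota(z)>0$ and $e(z):=0$ otherwise. Give an oriented
  edge $(z,z')$ the weight $e(z')-e(z)$ if both ends lie in
  $B_{8k}(x_0)$, and the weight $0$ otherwise. The weight of a walk is
  the sum of the weights of its edges.

  For an edge of nonzero weight we have $|\iota(z)-\iota(z')|<2k$, and
  exactly one of the two indices is positive. Hence both ends lie in
  $B_{3k}(x_0)$. A closed walk of length less than $3k$ through such an
  edge stays in $B_{8k}(x_0)$. Therefore all closed walks of length less
  than $3k$ have weight $0$.

  By homogeneity there is a point $y$ with $\rho(y,x_0)=N$. A shortest
  path from $y$ to $x_{\pm7k}$ misses $B_{3k}(x_0)$, for otherwise its
  length would be at least $(N-3k)+4k>N$. Two such paths and the part of
  $\Gamma$ from $x_{-7k}$ to $x_{7k}$ form a closed walk of weight $1$.

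  Let $z_0,z_1,\dots,z_\ell=z_0$ be a shortest closed walk of nonzero
  weight. Then $\ell\ge3k$. If $\rho(z_i,z_j)$ were smaller than the
  lengths of both arcs between $z_i$ and $z_j$, we could split the walk
  into two shorter closed walks, one of nonzero weight. So the distances
  $\rho(z_i,z_j)$ are as stated. If some point were at distance at least
  $k$ from this cycle, there would be a point $z$ at distance exactly
  $k$ from it, with a nearest point $z_i$. Then $z,z_{i-k},z_{i+k}$ would
  contradict ($*$), because $\ell\ge3k$. Thus $X=\bigcup_iB_8(z_i)$. In
  particular $N\le\ell/2+16$, whence $\ell\ge N$.
\end{proof}

We now average an approximate homomorphism to obtain a true one, in the
spirit of \cite{Ka}.

\begin{prop}\label{prop:char}
  There are universal constants $C_1\ge1$ and $N_0\ge180$ with the
  following property. If $N\ge N_0$, then there are an integer
  $\ell\ge N$, an open subgroup $H\subset G$ of index at most $2$, and a
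  continuous homomorphism $\chi:H\to\T$ such that, for all $g\in H$,
  $x\in X$ and integers $j\ge1$,
  \begin{enumerate}
  \item $\bigl|\rho(x,gx)-\ell\,\|\chi(g)\|\bigr|\le C_1$;
  \item $d(x,gx)\le r/j$ implies $\|\chi(g)\|\le(C_1+1)/(j\ell)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take the cycle of Lemma \ref{lem:cycle}. Define a Borel map
  $\varphi:X\to\T$ by $\varphi(x):=i/\ell$, where $i\in\{0,\dots,\ell-1\}$
  is the least index minimizing $\rho(x,z_i)$. Then
  \begin{equation}\label{eq:rough}
    \bigl|\rho(x,y)-\ell\,\|\varphi(x)-\varphi(y)\|\bigr|\le16.
  \end{equation}
  Write $\theta\approx\theta'$ if $\ell\,\|\theta-\theta'\|$ is bounded by
  a universal constant, and put $z:=z_{\lfloor\ell/4\rfloor}$.

  Let $g\in G$. By \eqref{eq:rough} there is a sign $\epsilon(g)$ with
  $\epsilon(g)(\varphi(gz)-\varphi(gz_0))\approx1/4$. For $x\in X$, put
  $\theta:=\varphi(x)$ and
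  $\theta':=\epsilon(g)(\varphi(gx)-\varphi(gz_0))$. Again by
  \eqref{eq:rough}, $\theta$ and $\theta'$ have the same distance to $0$,
  and the same distance to $1/4$, up to $O(1/\ell)$. Since
  $\cos2\pi\theta=\cos2\pi\|\theta\|$ and
  $\sin2\pi\theta=\cos2\pi\|\theta-1/4\|$, we get
  $\theta\approx\theta'$. Therefore
  \begin{equation}\label{eq:sign}
    \varphi(gx)-\varphi(gy)\approx\epsilon(g)(\varphi(x)-\varphi(y))
    \qquad\text{for all }x,y\in X.
  \end{equation}
  If $N_0$ is large, the case $(x,y)=(z,z_0)$ of such a relation
  determines the sign. It follows that $\epsilon$ is a homomorphism, and
  that $\epsilon(g)=1$ whenever $g$ moves $z$ and $z_0$ by at most $r$.
  So $H:=\ker\epsilon$ is open and has index at most $2$.

  For $g\in H$ put $u_g(x):=\varphi(gx)-\varphi(x)$. By \eqref{eq:sign},
  $u_g$ has a Borel lift $\tilde u_g:X\to\R$ of oscillation $O(1/\ell)$,
  which is less than $1/10$ if $N_0$ is large. Define
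  $\chi(g):=\int_X\tilde u_g\,d\mu\bmod1$. The function
  $\tilde u_{gh}-\tilde u_g\circ h-\tilde u_h$ is integer-valued and has
  oscillation less than $1$, so it is constant. As $h$ preserves $\mu$,
  the map $\chi$ is a homomorphism. We have $\chi(g)\approx u_g(x)$ for
  all $x$, and (1) follows from \eqref{eq:rough}.

  Enlarge $N_0$ so that $N_0>4(C_1+1)$. If $d(x,gx)\le r/j$, then
  $\rho(x,g^ix)\le1$ for $1\le i\le j$. By (1),
  $\|i\chi(g)\|\le(C_1+1)/\ell<1/4$ for these $i$. By induction
  $\|i\chi(g)\|=i\|\chi(g)\|$ for $i\le j$. This proves (2), which in
  turn implies that $\chi$ is continuous.
\end{proof}

\section{Lower Estimate of Observable Diameter}\label{sec:lower}

\begin{thm}\label{thm:lower}
  There is a universal constant $C_0$ with the following property. On
  any $\eta$-connected homogeneous mm-space $X$ with at least two points
  there is a $1$-Lipschitz function $F$ such that
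  $Q(F;\eta)\le C_0\,\eta/\sigma(X)$. In particular,
  \begin{equation}\label{eq:lower}
    Q(F;t)\le C_0\,\frac{t+\eta}{\sigma(X)}\qquad\text{for all }t\ge0.
  \end{equation}
\end{thm}

\begin{proof}
  We rescale so that $s(X)=2$. Then $\sigma(X)\le6$ by Proposition
  \ref{prop:upper}. The letter $C$ denotes universal constants. By
  \eqref{eq:Q1} it is enough to find a $C$-Lipschitz function $F$ with
  $Q(F;\eta)\le C\eta$.

  Take sets $A,B$ of measure at least $1/6$ with $d(A,B)\ge1$, and put
  \[
    f:=\min\{d(\cdot,A),1\},\qquad D(x,y):=\int_G|f(gx)-f(gy)|\,dg.
  \]
  Then $D$ is an invariant pseudo-metric with $D\le d$. Its mean over
  $X\times X$ is at least $2\mu(A)\mu(B)$, so the $D$-diameter of $X$ is
  at least $1/18$. Let $V$ be as in \S\ref{sec:char}, and put
  \begin{gather*}
    p:=\frac{\log16}{\log13}>1,\qquad j_0:=\lceil2\pi(C_1+1)\rceil,\qquad
    C_2:=2C_1+4,\\
    r_0:=\frac1{18\,(N_0+C_2+3)}.
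  \end{gather*}

  \emph{Step 1: Choice of scale.}
  Let $r_i:=13^{-i}r_0$, and let $k\ge0$ be the least index such that
  $r_k<48j_0\eta$ or $V(13r_k)<16V(r_k)$. Put $r:=r_k$. For $1\le i\le k$
  we have $V(r_{i-1})\le16^{-i}=(r_i/r_0)^p$. Hence
  \begin{equation}\label{eq:V}
    V(t)\le(t/r_0)^p\qquad\text{for all }t\ge r.
  \end{equation}
  If $r<48j_0\eta$, we apply Proposition \ref{prop:smooth} to the
  functions $x\mapsto f(gx)$, $g\in G$, with $\delta=48j_0\eta$. Since
  $d_*\le d$, this finishes the proof. From now on, $r\ge48j_0\eta$ and
  \eqref{eq:slow} holds. As $N\ge1/(18r)\ge N_0$, Proposition
  \ref{prop:char} provides $\ell$, $H$ and $\chi$.

  \emph{Step 2: A map to the circle.}
  Fix $x_0\in X$ and put $Y:=Hx_0$. Let $dh$ be the Haar probability
  measure of $H$, and $\mu_Y$ its image under $h\mapsto hx_0$. Since $X$
  is $\eta$-connected and $H$ has at most two orbits, we can write
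  $X=Hx_0\cup Hx_1$ with $d(x_0,x_1)\le\eta$, where $x_1=x_0$ if $Y=X$.
  The measure $\mu$ is the mean of the two orbit measures. In particular
  $\mu_Y\le2\mu$, and every point of $X$ is within $\eta$ of $Y$. Thus
  $Y$ is $3\eta$-connected, and
  \begin{equation}\label{eq:diamY}
    \max_{y,y'\in Y}D(y,y')\ge\frac1{18}-2r>(C_2+1)\,r.
  \end{equation}

  By Proposition \ref{prop:char}(2), $\chi$ vanishes on the stabilizer of
  $x_0$ in $H$. So $\tau(hx_0):=\chi(h)$ defines a continuous map from
  $Y$ onto the closed subgroup $\Lambda:=\chi(H)$ of $\T$. It sends
  $\mu_Y$ to the Haar probability measure $\nu$ of $\Lambda$. For
  $y,y'\in Y$, Proposition \ref{prop:char} gives
  \begin{gather}
    D(y,y')\le r\,\bigl(\ell\,\|\tau(y)-\tau(y')\|+C_1\bigr),\label{eq:a}\\
    d(y,y')\le r/j_0\ \Longrightarrow\
    \|\tau(y)-\tau(y')\|\le\frac1{2\pi\ell}.\label{eq:b}
  \end{gather}
  By \eqref{eq:diamY} and \eqref{eq:a}, $\tau$ is not constant. Hence
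  there are $y_1,y_2\in Y$ with $d(y_1,y_2)\le3\eta\le r/j_0$ and
  $\tau(y_1)\ne\tau(y_2)$. Let $q:=\#\Lambda$, with $1/q:=0$ if
  $\Lambda=\T$. Then
  \begin{equation}\label{eq:q}
    1/q\le\|\tau(y_1)-\tau(y_2)\|\le\frac1{2\pi\ell}.
  \end{equation}
  So $q>\ell$, and a trigonometric polynomial of degree at most $\ell$
  has the same integral for $\nu$ as for the Lebesgue measure.

  \emph{Step 3: Transfer to the circle.}
  Let $n:=\lfloor\ell/2\rfloor$, and let
  \[
    J(\theta):=\frac3{2n^3+n}\Bigl(\frac{\sin\pi n\theta}{\sin\pi\theta}\Bigr)^4
  \]
  be the Jackson kernel. It is an even nonnegative trigonometric
  polynomial of degree $2n-2$ with integral $1$. From
  $\int_\T(\sin\pi n\theta/\sin\pi\theta)^2\,d\theta=n$ we get
  $\int J(\theta)\sin^2\pi\theta\,d\nu\le3/(2n^2)$. Since
  $2\|\theta\|\le|\sin\pi\theta|$, the Cauchy--Schwarz inequality yields
  \begin{equation}\label{eq:J}
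    \int J(\theta)\,\|\theta\|\,d\nu(\theta)\le2/\ell.
  \end{equation}
  For $g\in G$ define
  \[
    u_g(\theta):=\int_HJ(\theta-\chi(h))\,f(ghx_0)\,dh,\qquad\theta\in\T.
  \]
  This is a trigonometric polynomial of degree at most $\ell$. It takes
  values in $[0,1]$, because $\int_HJ(\theta-\chi(h))\,dh=1$ for all
  $\theta$. By the right invariance of $dh$,
  \begin{equation}\label{eq:u}
    u_g(\tau(y)+\theta)=\int_HJ(\theta-\chi(h))\,f(ghy)\,dh
    \qquad(y\in Y,\ \theta\in\T).
  \end{equation}
  In particular, the left-hand side is $1$-Lipschitz in $y$ for each $g$
  and $\theta$. By \eqref{eq:u}, \eqref{eq:a} and \eqref{eq:J},
  \[
    \int_G|u_g(\tau(y))-f(gy)|\,dg\le\int_HJ(\chi(h))\,D(hy,y)\,dh
    \le(C_1+2)\,r.
  \]
  So $\tilde D(\theta,\theta'):=\int_G|u_g(\theta)-u_g(\theta')|\,dg$
  satisfies
  \begin{equation}\label{eq:DD}
    D(y,y')\le\tilde D(\tau(y),\tau(y'))+C_2r.
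  \end{equation}
  With \eqref{eq:V} this gives, for $\theta\in\Lambda$ and $t\ge r$,
  \[
    \nu\{\,\theta'\mid\tilde D(\theta,\theta')\le t\,\}
    \le2V(t+C_2r)\le Ct^p.
  \]
  Put $L:=\sup_{g,\theta}|u_g'(\theta)|<\infty$. By \eqref{eq:diamY} and
  \eqref{eq:DD} we have $L\ge r$. Apply Proposition \ref{prop:smooth} to
  the functions $u_g$ on $(\Lambda,\nu)$, with $\delta=r$. We obtain an
  $L$-Lipschitz function $F_0$ on $\Lambda\subset\T$ such that
  \begin{equation}\label{eq:F0}
    F_0\circ\tau\text{ is $1$-Lipschitz on $Y$},\qquad Q(F_0;r)\le Cr.
  \end{equation}

  Bernstein's inequality, applied to $u_g'$, gives $|u_g''|\le2\pi\ell L$.
  Let $y,y'\in Y$ satisfy $d(y,y')\le r/j_0$, and put
  $b:=\|\tau(y)-\tau(y')\|$. By \eqref{eq:u}, Taylor's formula and
  \eqref{eq:b},
  \begin{equation}\label{eq:bern}
    d(y,y')\ge\sup_{g,\theta}|u_g(\theta+b)-u_g(\theta)|
    \ge Lb-\pi\ell Lb^2\ge Lb/2.
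  \end{equation}
  For the pair $y_1,y_2$, this and \eqref{eq:q} show that
  $1/q\le6\eta/L$.

  \emph{Step 4: From scale $r$ to scale $\eta$.}
  Let $m:=\lceil L/r\rceil\le2L/r$, and put
  \[
    S(\theta):=\frac{2L}m\,\|m\theta\|\in[0,r],\qquad
    F_1:=F_0+S\quad\text{on }\Lambda.
  \]
  The function $S\circ\tau$ is $j_0$-Lipschitz on $Y$. Indeed, for points
  at distance at most $r/j_0$ we use \eqref{eq:bern} and $j_0\ge4$, and
  for the other pairs we use $0\le S\le r$. Hence $F_1\circ\tau$ is
  $(1+j_0)$-Lipschitz.

  Divide $\T$ into the $2m$ arcs $T_i:=[\frac i{2m},\frac{i+1}{2m})$. The
  $\nu$-measure of any arc differs from its length by at most $1/q$. As
  $r\ge48\eta$,
  \[
    \nu(T_i)\ge\frac r{4L}-\frac{6\eta}L\ge\frac r{8L}.
  \]
  On $T_i$ the function $S$ is affine with slope $\pm2L$. So
  $|F_1(\theta)-F_1(\theta')|\ge L\|\theta-\theta'\|$ on
  $T_i\cap\Lambda$. For a closed interval $I$ of length $\eta$, it follows
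  that
  \[
    \nu(T_i\cap\{F_1\in I\})\le\frac\eta L+\frac1q\le\frac{7\eta}L
    \le\frac{56\eta}r\,\nu(T_i).
  \]
  The oscillation of $F_0$ on $T_i\cap\Lambda$ is at most $r/2$. Thus, if
  $T_i$ meets $\{F_1\in I\}$, then $F_0(T_i\cap\Lambda)$ lies in the
  interval $I+[-3r/2,r/2]$, whose length is at most $3r$. Summing over
  these $i$ and using \eqref{eq:F0}, we obtain
  \[
    Q(F_1;\eta)\le\frac{56\eta}r\,Q(F_0;3r)\le C\eta.
  \]

  Finally, extend $F_1\circ\tau$ to a $(1+j_0)$-Lipschitz function $F$ on
  $X$. Since $|F(hx_1)-F(hx_0)|\le(1+j_0)\eta$ for all $h\in H$, we have
  \[
    Q(F;\eta)\le Q(F_1;(3+2j_0)\eta)\le C\eta.
  \]
  This proves the first assertion, and \eqref{eq:lower} follows from
  \eqref{eq:Q1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The upper bound is Proposition \ref{prop:upper}(3). We may assume that
  $X$ is not a point. For each $n$, take the function given by Theorem
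  \ref{thm:lower} with $\eta=1/n$, normalized to vanish at a fixed point.
  By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a
  $1$-Lipschitz function $F$. By \eqref{eq:lower},
  $\mu(a<F<b)\le C_0(b-a)/\sigma(X)$ for all $a<b$. So the distribution
  function $\Phi$ of $F$ is $C_0/\sigma(X)$-Lipschitz. With $c:=1/C_0$,
  the function $c\,\sigma(X)\,\Phi\circ F$ is $1$-Lipschitz and uniformly
  distributed on $[0,c\,\sigma(X)]$. This also gives the lower bound in
  \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bw}]
  Put $v:=\#X$. Take $F$ from Theorem \ref{thm:lower} with $\eta=1$, and
  number the vertices in nondecreasing order of $F$. The values of $F$ at
  two adjacent vertices, and at all vertices numbered between them, lie
  in an interval of length $1$. So
  $\bw(X)\le v\,Q(F;1)\le C_0v/\sigma(X)$. Conversely, an optimal
  numbering divided by $\bw(X)$ is a $1$-Lipschitz function with variance
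  $(v^2-1)/(12\bw(X)^2)\ge v^2/(16\bw(X)^2)$.
\end{proof}

The last function also shows that such a graph satisfies
\begin{equation}\label{eq:graph}
  \ObsDiam(X;-\kappa)\ge\frac{(1-\kappa)v-1}{\bw(X)}
  \ge\frac{1-\kappa}{2C_0}\,\sigma(X)\quad\text{if }(1-\kappa)v\ge2.
\end{equation}

\begin{ex}\label{ex:sharp}
  Both bounds in \eqref{eq:main} are optimal up to universal factors.

  On the circle $\T$, the range of a $1$-Lipschitz function has length at
  most $1/2$. Cutting it into $\lfloor1/(1-\kappa)\rfloor$ equal parts
  gives $\ObsDiam(\T;-\kappa)\le1-\kappa$. The function $\|\cdot\|$ has
  variance $1/48$. So $\ObsDiam(\T;-\kappa)\le7(1-\kappa)\,\sigma(\T)$
  for all $\kappa$.

  For $\kappa\ge1/16$ the two sides of \eqref{eq:main} are comparable.
  Let $\kappa<1/16$ and $n\ge\log(1/\kappa)$. We write $c_i$ for positive
  universal constants. By the Minkowski--Hlawka theorem, there is a
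  lattice of covolume $1$ in $\R^n$ whose dual lattice has no nonzero
  vector shorter than $c_1\sqrt n$. The corresponding flat torus $M$ has
  $\sigma(M)\le\lambda_1(M)^{-1/2}\le1/(2\pi c_1\sqrt n)$. Take a ball in
  $M$ of volume $1/2$. Its radius $R$ is at least that of the Euclidean
  ball of the same volume, so $R\ge c_2\sqrt n$. By the Bishop--Gromov
  inequality, the concentric ball of radius $(4\kappa)^{1/n}R$ has volume
  at least $2\kappa$. The distance from the center then gives
  \[
    \ObsDiam(M;-\kappa)\ge\bigl(1-(4\kappa)^{1/n}\bigr)R
    \ge\frac{R\log(1/\kappa)}{4n}\ge c_3\log(1/\kappa)\,\sigma(M).
  \]
\end{ex}

\section{Limit Formula and Phase Transition Property}\label{sec:phase}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
  Let $\sigma_R(\cP)$ be the supremum of the standard deviations of the
  measures in $\cM(\cP;1,R)$, and put $\sigma_R(X):=\sigma_R(\cP_X)$. By
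  truncation and monotone convergence, $\sigma_R(\cP)$ increases to
  $\sigma(\cP)$ as $R\to\infty$. The variance is continuous on the
  compact space of probability measures on $[-R,R]$. So Theorem
  \ref{thm:OS}(1) gives $\sigma_R(X_n)\to\sigma_R(\cP)$.

  Consider any subsequence along which $\sigma(X_n)$ tends to some
  $S\in[0,+\infty]$. We must show that $S=\sigma(\cP)$, and we already
  have $\sigma(\cP)\le S$. If $S=+\infty$, then $s(X_n)>R$ for large $n$
  by Proposition \ref{prop:upper}(2). A function of the form
  $\min\{d(\cdot,A),R\}$ then gives $\sigma_R(X_n)\ge R/6$. Hence
  $\sigma(\cP)=+\infty$. If $S<+\infty$, apply Proposition
  \ref{prop:upper}(1) with $r=6S+1$. For large $n$, truncation at $\pm R$
  changes any $1$-Lipschitz function on $X_n$ with median $0$ by at most
  $\varepsilon_R$ in $L^2$, where $\varepsilon_R$ is independent of $n$
  and tends to $0$ as $R\to\infty$. Hence
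  $S\le\sigma_R(\cP)+\varepsilon_R$, and so $S\le\sigma(\cP)$.

  If the $X_n$ are connected, then \eqref{eq:main} passes to $\cP$ by
  Theorem \ref{thm:OS}(2). The last assertion follows from Theorem
  \ref{thm:OS}(4).
\end{proof}

\begin{lem}\label{lem:NLevy}
  Let $X_n$ be homogeneous mm-spaces with $\ObsDiam(X_n;-\kappa)\to0$ for
  one $\kappa\in(0,1)$. Then some subsequence is an $m$-L\'evy family for
  some $m$.
\end{lem}

\begin{proof}
  Put $\alpha:=1-\kappa$. The $t$-components of $X_n$ are open and are
  permuted transitively by the measure-preserving isometries. So their
  number $m_n(t)$ is finite and they have equal measure. With the
  normalized measure, each is a $t$-connected homogeneous mm-space. The
  function equal to $it/m_n(t)$ on the $i$-th component is $1$-Lipschitz.
  It shows that
  \[
    m_n(t)\ge2/\alpha\ \Longrightarrow\ \ObsDiam(X_n;-\kappa)\ge\alpha t/2.
  \]
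  Hence $m_n(t_n)<2/\alpha$ for some positive $t_n\to0$. Let $m$ be the
  least integer such that $m_n(t_n)=m$ along some subsequence, for some
  positive $t_n\to0$. We pass to this subsequence and fix these $t_n$.
  If $m\ge2$ and $b_n$ is the least distance between two
  $t_n$-components, then $m_n(b_n)<m$. By the minimality of $m$, we have
  $b:=\inf_nb_n>0$. If $m=1$, put $b:=1$.

  Let $Y_n$ be a $t_n$-component and $\sigma_n:=\sigma(Y_n)$. We claim
  that $\sigma_n\to0$. Suppose that $\sigma_n\ge\varepsilon>0$ along a
  subsequence. Take a function of mean zero on $Y_n$ as in Theorem
  \ref{thm:lower}. Truncate it at $\pm R\sigma_n$, where
  $R:=2/\sqrt\alpha$. This changes it on a set of relative measure at most
  $\alpha/4$. Multiply the result by $\min\{1,b/(2R\sigma_n)\}$, and copy
  it to the other components by measure-preserving isometries. We obtain
  a function $F_n:X_n\to[-b/2,b/2]$, which is $1$-Lipschitz by the choice
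  of $b$. By \eqref{eq:lower},
  \[
    Q(F_n;t)\le\frac\alpha4+\frac{C_0\,t}{\min\{\varepsilon,b/(2R)\}}
    +\frac{C_0\,t_n}\varepsilon.
  \]
  The right-hand side is less than $\alpha$ for a fixed small $t>0$ and
  all large $n$. By \eqref{eq:Q2} this contradicts our assumption, and
  the claim is proved.

  Now take $m+1$ Borel subsets of $X_n$ of measure at least $\beta>0$.
  Each has relative measure at least $\beta$ in some $t_n$-component, and
  two of them do so in the same one. By \eqref{eq:sepvar}, these two are
  at distance at most $\sigma_n/\beta$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
  We rescale so that $\sigma(X_n)=1$. By Proposition \ref{prop:upper},
  $\ObsDiam(X_n;-\kappa)$ is bounded above for each $\kappa$, and
  $\ObsDiam(X_n;-1/7)\ge s(X_n)\ge1/3$. By Theorem \ref{thm:OS}(4),
  condition (1) is therefore equivalent to
  \begin{equation}\label{eq:pos}
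    \liminf_{n\to\infty}\ObsDiam(X_n;-\kappa)>0
    \qquad\text{for all }\kappa\in(0,1),
  \end{equation}
  and in that case the constant sequence $1$ is of critical scale order.

  Suppose that a subsequence concentrates to a finite space $W$. Since
  $W$ has an atom, $\ObsDiam(W;-\kappa)=0$ for some $\kappa\in(0,1)$. By
  Theorem \ref{thm:OS}(2) and monotonicity in the mass parameter,
  $\ObsDiam(X_n;-\kappa')\to0$ along the subsequence for every
  $\kappa'>\kappa$. So \eqref{eq:pos} fails.

  Conversely, suppose that \eqref{eq:pos} fails. By Lemma
  \ref{lem:NLevy}, compactness of the space of pyramids, and Theorem
  \ref{thm:OS}(3), a subsequence of $\{\cP_{X_n}\}$ converges weakly to
  $\cP_W$, where $W$ is a finite space with possibly infinite distances.
  Theorem \ref{thm:lim} gives $\sigma(\cP_W)=1$. So all distances in $W$
  are finite, and the subsequence concentrates to $W$.

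  Finally, \eqref{eq:pos} holds for connected spaces by Theorem
  \ref{thm:main}, and for the graphs in the statement by
  \eqref{eq:graph}.
\end{proof}

Condition (2) can fail. The homogeneous spaces $S^n(1)\times\{0,1\}$,
with the sum metric, concentrate to a two-point space, and $\sigma$
tends to $1/2$ by Theorem \ref{thm:lim}.

\begin{proof}[Proof of Corollary \ref{cor:mfd}]
  The first assertion is a case of Theorem \ref{thm:phase}. For the
  second, it suffices to show that a compact connected homogeneous
  manifold $M$ of nonnegative Ricci curvature satisfies
  \[
    \frac2{\pi e}\le\lambda_1(M)\,\sigma(M)^2\le1.
  \]
  Up to the value of the constant this is a case of E.~Milman's theorem
  \cite{Mi}, but homogeneity allows a short proof. The upper bound is the
  Poincar\'e inequality. Let $u$ be an isotropic Gaussian element of the
  first eigenspace. The variance of $u(x)$ does not depend on $x$, and we
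  normalize it to be $1$. Then $\E\|u\|_{L^1}=\sqrt{2/\pi}$ and
  $\E\|u\|_{L^2}\le1$. So some eigenfunction $u\ne0$ has
  $\|u\|_{L^1}\ge\sqrt{2/\pi}\,\|u\|_{L^2}$. Under nonnegative Ricci
  curvature the heat semigroup satisfies
  $2t|\nabla P_tv|^2\le P_t(v^2)$ \cite[Theorem 4.7.2]{BGL}. Thus
  $F:=\sqrt{2t}\,P_t(\operatorname{sgn}u)$ is $1$-Lipschitz, and
  \[
    \sigma(M)\ge\frac{\langle F,u\rangle}{\|u\|_{L^2}}
    \ge\sqrt{2t}\,e^{-\lambda_1t}\sqrt{2/\pi}.
  \]
  It remains to take $t=1/(2\lambda_1)$.
\end{proof}

\begin{ex}\label{ex:gap}
  In general the critical scale order is not $\sqrt{\lambda_1}$. For
  $n\ge3$, let $E_{ij}=e_ie_j^T-e_je_i^T$, $i<j$. Give $M_n=SO(n)$ the
  left-invariant metric for which the $E_{ij}$ are orthogonal, with
  $|E_{12}|=1$, $|E_{1j}|=1/\varepsilon$ for $j\ge3$, and
  $|E_{ij}|=\varepsilon$ for $i\ge2$. The matrix entry $g_{11}$ is an
  eigenfunction with eigenvalue $1+(n-2)\varepsilon^2$. For $g,g'\in M_n$
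  we can write $g^{-1}g'=h\exp(\theta E_{12})h'$, where $h$ and $h'$ fix
  $e_1$, and $\theta$ is the angle between $ge_1$ and $g'e_1$. So
  $d(g,g')\le\theta+a_n\varepsilon$, with $a_n$ depending only on $n$.
  Hence any $1$-Lipschitz function on $M_n$ is within $a_n\varepsilon$ of
  a $1$-Lipschitz function of $ge_1\in S^{n-1}(1)$, and
  $\sigma(M_n)\le(n-1)^{-1/2}+a_n\varepsilon$. Choosing
  $\varepsilon=\varepsilon_n$ small enough, we get
  $\lambda_1(M_n)\,\sigma(M_n)^2=O(1/n)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABS} N.~Alon, R.~Boppana and J.~Spencer,
  \emph{An asymptotic isoperimetric inequality},
  Geom. Funct. Anal. \textbf{8} (1998), 411--436.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux,
  \emph{Analysis and geometry of Markov diffusion operators},
  Springer, 2014.

\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera,
  \emph{On the scaling limit of finite vertex transitive graphs with
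  large diameter}, arXiv:1203.5624.

\bibitem{CSUY} S.~L.~Cacciatori, T.~Shioya, P.~Ursino and S.~Yokota,
  \emph{Gaussian pyramid limits of high-dimensional classical groups},
  arXiv:2612.03419.

\bibitem{EKM} S.~Esaki, D.~Kazukawa and A.~Mitsuishi,
  \emph{Invariants for Gromov's pyramids and their applications},
  arXiv:2308.01620.

\bibitem{Gr} M.~Gromov,
  \emph{Metric structures for Riemannian and non-Riemannian spaces},
  Birkh\"auser, 1999.

\bibitem{Ka} D.~Kazhdan, \emph{On $\varepsilon$-representations},
  Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{KN} Y.~Kitabeppu and N.~Nishida,
  \emph{Observable diameters with varying screens}, arXiv:2604.23936.

\bibitem{Mc} C.~McDiarmid, \emph{On the method of bounded differences},
  Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{Mi} E.~Milman,
  \emph{On the role of convexity in isoperimetry, spectral gap and
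  concentration}, Invent. Math. \textbf{177} (2009), 1--43.

\bibitem{NS} H.~Nakajima and T.~Shioya,
  \emph{Isoperimetric rigidity and distributions of $1$-Lipschitz
  functions}, arXiv:1801.01302.

\bibitem{OS} R.~Ozawa and T.~Shioya,
  \emph{Limit formulas for metric measure invariants and phase transition
  property}, Math. Z. \textbf{280} (2015), 759--782; arXiv:1402.6831.

\bibitem{OS2} R.~Ozawa and T.~Shioya,
  \emph{Estimate of observable diameter of $l_p$-product spaces},
  Manuscripta Math. \textbf{147} (2015), 501--509.

\bibitem{Rao} S.~Rao,
  \emph{Small distortion and volume preserving embeddings for planar and
  Euclidean metrics}, Proc. 15th Symposium on Computational Geometry,
  ACM, 1999, 300--306.

\bibitem{Sy} T.~Shioya, \emph{Metric measure geometry},
  IRMA Lect. Math. Theor. Phys. \textbf{25}, Eur. Math. Soc., 2016.

\bibitem{ST} T.~Shioya and A.~Takatsu,
  \emph{High-dimensional metric-measure limit of Stiefel and Grassmann
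  manifolds}, arXiv:1507.01063.

\bibitem{Y1} S.~Yokota,
  \emph{A complete proof of the limit formula for observable diameter},
  arXiv:2407.08122.

\bibitem{Y2} S.~Yokota,
  \emph{Extensions of one-sided box geometry and pyramid invariants to
  gd-sets and qm-spaces}, arXiv:2608.12749.

\bibitem{Y3} S.~Yokota,
  \emph{Radial hyperbolic measures: shell geometry, pyramid limits, and
  Gaussian phase transitions}, arXiv:2607.27605.

\end{thebibliography}

\end{document}
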